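\documentclass[prl,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Exact Sum Rules for the Efficiency of (p)Reheating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective field theory of (p)reheating fixes the form of the action, but the amount of particle production has had to be computed model by model. We show that a measure of this amount has a closed form. For any number of Abelian gauge fields or shift symmetric scalars with a common sound speed, $\int d^3k\,\ln(1+n_k)$ is the time integral of a local function of the cubic and quartic Goldstone couplings. This holds to all orders in the coupling to the background and for any expansion history. With two companion sum rules it gives an optimal lower bound on the peak occupation number and an exponential lower bound on the energy transferred. Both survive homogeneous back-reaction. We deduce a sufficient condition for efficient preheating through $\phi F\tilde F$ that applies to every non-negative potential with curvature bounded above. For massive scalars and for the Goldstone itself, on periodic backgrounds, we obtain an optimal upper bound on the total growth rate. We also find all symmetric oscillations that are free of self-resonance.
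\end{abstract}
\maketitle

\"Ozsoy, Sengor, Sinha and Watson \cite{OSSW} proposed that the Effective Field Theory (EFT) of Inflation \cite{Cheung} be carried over to (p)reheating. Models then differ only through a few time dependent coefficients, which also fix the couplings of the Goldstone $\pi$ to the reheat fields. They argued that this ties the efficiency of preheating to the strength of interactions, and that it may help shift symmetric models, where preheating had been found to be weak \cite{ATW}. The connection was qualitative, and the number of particles was left as a model dependent problem. Later studies of the EFT \cite{OGNSW}, like studies of gauge field production \cite{Deskins,Adshead,Sobol}, solve the equations approximately or numerically for chosen backgrounds.

In this paper we make the connection exact, and use it to bound the efficiency without solving any mode equation. Our tools are the trace identities of soliton theory \cite{ZF,ZS,FT}. The closest earlier work is by Ageeva and Stepanov \cite{AS}. They used the Korteweg--de Vries identities to find moments of $\ln(1+n_k)$ for a single parity-even mode between static asymptotic regions, and derived lower bounds on graviton production in a bounce. Preheating requires more. The leading shift symmetric coupling distinguishes the helicities, several fields may mix, the answer is needed at finite time, and the kinetic term of $\pi$ vanishes twice per oscillation. We treat the first three features with a matrix Zakharov--Shabat system, and the last with Floquet theory.

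\section{Reheat Fields, Turning Points and a First Order System}

In unitary gauge the quadratic Lagrangian of Ref.~\cite{OSSW} for a reheat scalar, and its counterpart for an Abelian gauge field, are\footnote{The background is flat FRW with signature $(-,+,+,+)$, and $m_p$ is the reduced Planck mass.}
\begin{align}
{\cal L}_\sigma&=-\frac{\alpha_1}{2}(\partial\sigma)^2+\frac{\alpha_2}{2}(\partial^0\sigma)^2-\frac{\alpha_3}{2}\sigma^2+\alpha_4\,\sigma\partial^0\sigma, \label{Ls}\\
{\cal L}_A&=-\frac{\lambda_1}{4}F_{\mu\nu}F^{\mu\nu}+\frac{\lambda_2}{2}F^{0\mu}F^{0}{}_{\mu}-\frac{\theta}{4}F_{\mu\nu}\tilde F^{\mu\nu}. \label{LA}
\end{align}
The coefficients are arbitrary smooth functions of time, with positive kinetic and gradient terms. We begin with fields whose masslessness is protected by a symmetry: gauge fields, and scalars with $\alpha_3=\alpha_4=0$. The remaining operators are restored later. We allow $N$ fields, so that the coefficients are real symmetric matrices. For $N>1$ we assume a common sound speed $c(t)$, meaning $\lambda_1=c^2(\lambda_1+\lambda_2)$ or $\alpha_1=c^2(\alpha_1+\alpha_2)$.

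Let $dy=c\,dt/a$, and let a prime denote $d/dy$. The modes obey
\begin{equation}
(Zu')'+\left(k^2Z-k\,\theta'\right)u=0 . \label{mode}
\end{equation}
For gauge fields $Z=\lambda_1/c$, and $k$ runs over the whole real line, with its sign labelling the helicity. For scalars $Z=a^2\alpha_1/c$ and $\theta=0$.

Write $Z=e^Te$, where the real frame $e$ is transported by $e'=\frac12eZ^{-1}Z'$. Define real symmetric matrices $b$ and $f$, and a covariant derivative, by
\begin{equation}
w=b+if=(e^{-1})^T\left(Z'+i\theta'\right)e^{-1},\qquad Dw=w'-\tfrac{i}{2}(fw+wf). \label{w}
\end{equation}
These have a direct meaning in the EFT. Under $t\to t+\pi$, the first and second time derivatives of the coefficients in \eqref{LA} become the vertices $\pi FF$ and $\pi^2FF$. Thus $w$ is a linear combination of cubic Goldstone couplings, and $Dw$ is fixed by the cubic and quartic couplings together with the expansion. Scalars are similar, with an extra term $2a'/a$ in $w$.

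The variables $B=keu$ and $E=eu'$ satisfy
\begin{equation}
B'=\tfrac12bB+kE,\qquad E'=-\tfrac12bE-(k-f)B .
\end{equation}
Let $W$ be a unitary solution of $W'=\frac i2fW$, and set $B+iE=\exp(-iky)W\cA$ and $B-iE=\exp(-iky)W^*\cB$. Then
\begin{equation}
\cA'=Q\cB,\qquad \cB'=2ik\,\cB+Q^\dagger\cA,\qquad Q=\tfrac12W^\dagger wW^* , \label{zs}
\end{equation}
and $Q'=\frac12W^\dagger(Dw)W^*$. We take the $N\times N$ solution with $\cA=1$ and $\cB=0$ at an initial time $y_i$. The combinations $B\pm iE$ are the ladder operators of the instantaneous energy $(E^2+B^2)/2$. So if the fields start in their vacuum, the occupation numbers $n_I(k)$ at a final time $y_f$ are the eigenvalues of $\cB^\dagger\cB$.

We will require $w=0$ at $y_i$ and $y_f$. At $y_i$ this amounts to switching on the coupling in the remote past. For gauge fields, reheating itself supplies suitable final times. If the coefficients descend from functions of $\phi$ and $(\partial\phi)^2$, their time derivatives are proportional to $\dot\phi_0$. Hence $w$ vanishes at every turning point of the inflaton. Other endpoints are discussed below.

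\section{Particle Production and Exact Sum Rules}

Define the gain and its moments by
\begin{equation}
g(k)=\sum_{I=1}^N\ln\left[1+n_I(k)\right],\qquad I_j=\int_{-\infty}^{\infty}dk\,k^jg(k).
\end{equation}
Our central result is that, \emph{for every history with $w(y_i)=w(y_f)=0$,}
\begin{align}
I_0&=\frac{\pi}{4}\int dy\,\tr w^\dagger w,\qquad
I_1=\frac{i\pi}{8}\int dy\,\tr w^\dagger Dw, \nonumber\\
I_2&=\frac{\pi}{16}\int dy\,\tr\left[(Dw)^\dagger Dw+\tfrac14(w^\dagger w)^2\right]. \label{sum}
\end{align}
For rapidly decreasing $Q$ these are the trace identities of the defocusing nonlinear Schr\"odinger equation \cite{FT}. For $N=1$ and $\theta=0$ the even ones reduce to sum rules of Ref.~\cite{AS}. We need the matrix case with $Q'\neq0$ at the endpoints, so we give a full derivation. It assumes only that $Q$ is continuous, piecewise $C^2$, and zero at both ends.

\emph{Analyticity.} The solution of \eqref{zs} is entire in $k$, and
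\begin{equation}
\left(\cA^\dagger\cA-\cB^\dagger\cB\right)'=4\,({\rm Im}\,k)\,\cB^\dagger\cB .
\end{equation}
For ${\rm Im}\,k\ge0$ this gives $\cA^\dagger\cA\ge1+\cB^\dagger\cB$, with equality for real $k$. Therefore $\cA$ is invertible, however strong the instability, and $R=\cB\cA^{-1}$ has operator norm $\|R\|<1$. With $\nu=2ik$,
\begin{equation}
R'=\nu R+Q^\dagger-RQR,\qquad L(k)\equiv\ln\det\cA(y_f)=\int dy\,\tr QR . \label{ric}
\end{equation}
The function $L$ is analytic in the closed upper half plane, and $2\,{\rm Re}\,L=g$ on the real axis.

\emph{Large momentum.} The difference $\delta=R+Q^\dagger/\nu$ vanishes at $y_i$. By \eqref{ric},
\begin{equation}
\delta(y)=\int_{y_i}^{y}dx\,\exp[\nu(y-x)]\left[\frac{Q'^\dagger}{\nu}-\frac{Q^\dagger QQ^\dagger}{\nu^2}-\delta\,QR+\frac{Q^\dagger Q\,\delta}{\nu}\right].
\end{equation}
The exponential has modulus at most one. The first term is $O(\nu^{-2})$ after an integration by parts, and the second is $O(\nu^{-2})$ as it stands. Since $\|R\|<1$, Gronwall's inequality gives $\delta=O(\nu^{-2})$, uniformly in $y$ and in $0\le\arg k\le\pi$.

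Now multiply the equation for $R$ by $Q$ and by $Q'$, and integrate the traces. Because $Q$ vanishes at both ends,
\begin{align}
\nu\!\int\!\tr QR&=-\!\int\!\tr QQ^\dagger-\!\int\!\tr Q'R+\!\int\!\tr(QR)^2,\\
\nu\!\int\!\tr Q'R&=-\!\int\!\tr Q'Q^\dagger+\!\int\!\tr Q'R'+\!\int\!\tr Q'RQR .
\end{align}
Insert $R=-Q^\dagger/\nu+\delta$. In the first line, $\tr(QR)^2=\nu^{-2}\tr(Q^\dagger Q)^2+O(\nu^{-3})$. In the second, the last term is $O(\nu^{-2})$, and so is $\int\tr Q'\delta'$ after an integration by parts. Combining the two lines,
\begin{equation}
L=-\frac1\nu\!\int\!\tr Q^\dagger Q+\frac1{\nu^2}\!\int\!\tr Q^\dagger Q'+\frac1{\nu^3}\!\int\!\tr\left[Q'^\dagger Q'+(Q^\dagger Q)^2\right]+O(\nu^{-4}).
\end{equation}
Equivalently, $L=\frac{i}{2\pi}\sum_{j=0}^2C_jk^{-j-1}+O(k^{-4})$, where the $C_j$ are the right hand sides of \eqref{sum}. All three are real, since $\int(\tr Q^\dagger Q)'=0$. In particular $g=O(k^{-4})$, so the moments converge.

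\emph{Contour integral.} Integrate $k^jL(k)$, with $j\le2$, around a large half disk and take the real part. The diameter gives $I_j/2$. On the arc the $1/k$ term gives $-C_j/2$, the other powers contribute only imaginary parts, and the remainder tends to zero. Hence $I_j=C_j$, which proves \eqref{sum}.

The last sum rule is an integral over phase space. For gauge fields, summing over species and helicities,\footnote{For scalars the two signs of $k$ describe the same mode, so $\Sigma$ and the energy density below should be halved.}
\begin{equation}
\Sigma\equiv\sum\int\frac{d^3k}{(2\pi)^3}\ln(1+n_k)=\frac1{32\pi}\int dy\,\tr\left[(Dw)^\dagger Dw+\tfrac14(w^\dagger w)^2\right]. \label{Sigma}
\end{equation}
This is an exact relation between efficiency and interactions of the kind sought in Ref.~\cite{OSSW}. It needs no hierarchy between the oscillation frequency and $H$. At weak coupling $\Sigma$ is the comoving number density, for which local formulas have long been known \cite{ZelStar}.\footnote{For $N=1$ the integrand also resembles the Weyl anomaly of Maxwell theory with spacetime dependent couplings \cite{Osborn}.} At any coupling, the probability that a comoving volume ${\cal V}$ stays empty is $\exp(-{\cal V}\Sigma/2)$.

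An individual $n_k$ can rise or fall in a given swing of the inflaton, depending on the phases accumulated earlier \cite{KLS}. Equation \eqref{Sigma} shows that these phases cancel from $\Sigma$. Each swing adds a non-negative amount that is independent of all previous swings.

As an example take one gauge field with $Z=c=1$, so that $f=\theta'$. Then
\begin{equation}
I_0=\frac\pi4\int dy\,f^2,\qquad I_1=\frac\pi8\int dy\,f^3,\qquad I_2=\frac{\pi}{16}\int dy\left(f'^2+\tfrac54f^4\right). \label{axion}
\end{equation}
For $\theta=\phi_0/\Lambda=\Theta\cos mt$ in flat space, each half oscillation adds exactly
\begin{equation}
\Delta\Sigma=\frac{m^3}{64}\left(\Theta^2+\frac{15}{16}\Theta^4\right).
\end{equation}
The first term reproduces the perturbative width $m^3/(64\pi\Lambda^2)$. The second reproduces the tachyonic growth rate $\sqrt{k(f-k)}$, since $2\int_0^fdk\,k^2\sqrt{k(f-k)}=5\pi f^4/64$. No further terms appear between narrow and broad resonance.

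\section{Efficiency, Back-reaction and Shift Symmetric Inflatons}

The sum rules fix both the area under the gain and its width, so they force it to be large somewhere. Choose any $k_0$ and any $K>0$ with $K^2I_0\ge3(I_2-2k_0I_1+k_0^2I_0)$, and define $G=I_0/(2NK)$. We claim that
\begin{equation}
G\le\max_{k,I}\ln\left[1+n_I(k)\right]\le\int dy\,\|w\| , \label{peak}
\end{equation}
and that the gauge quanta in the window $|k-k_0|<K$ carry an energy density
\begin{equation}
\rho_A\ge\frac{Nc}{2\pi^2a^4}\left[\frac43K^4\exp(G-4)-\frac12\left(K+|k_0|\right)^4\right]. \label{energy}
\end{equation}

The upper bound in \eqref{peak} is of a familiar type \cite{BV}. It follows from $\cA'=QR\cA$, with $\|R\|<1$ and $\|Q\|=\|w\|/2$. For the lower bound, let
\begin{equation}
P(k)=\frac{3}{4K}\left[1-\frac{(k-k_0)^2}{K^2}\right].
\end{equation}
This is a probability density on the window and is negative outside it. Since $g\ge0$, the average over the window satisfies
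\begin{equation}
\langle g\rangle_P\ge\int_{-\infty}^{\infty}dk\,Pg\ge\frac{I_0}{2K}=NG, \label{avg}
\end{equation}
which proves \eqref{peak}. For the energy we use $\sum_I(1+n_I)\ge N\exp(g/N)$, then $P\le3/(4K)$, and then Jensen's inequality:
\begin{equation}
\sum_I\int_{|k-k_0|<K}dk\,|k|^3(1+n_I)\ge\frac{4NK}{3}\exp\left(G+3\langle\ln|k|\rangle_P\right).
\end{equation}
Now $P$ is a superposition of boxes centered on $k_0$. The integral of $\ln|k|$ over a box is smallest when the box is centered on zero, so $\langle\ln|k|\rangle_P\ge\langle\ln|k-k_0|\rangle_P=\ln K-\frac43$. The integral of $|k|^3$ over the window is at most $\frac12(K+|k_0|)^4$. Subtracting this for each field, and assigning each quantum the energy $c|k|/a$, gives \eqref{energy}.

The lower bound in \eqref{peak} is optimal within the EFT. For $N=1$, inverse scattering shows that every Schwartz function of $k$ is the Bogoliubov coefficient of some Schwartz $Q$ \cite{FT}. Every $Q$ comes from a pair $(Z,\theta)$: solve $\Phi'=2\,{\rm Im}[Q\exp(i\Phi)]$ and set $w=2Q\exp(i\Phi)$. Cutting off the tails of $Q$ changes $g$ and the $I_j$ arbitrarily little. So $g$ can approach a box of half width $K$ about $k_0$, and for a box the bound is an equality.

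If $w$ does not vanish at an endpoint, as for scalars in an expanding universe, we extend $Q$ linearly to zero over an interval $T$ and include this piece in the $I_j$. From \eqref{ric}, $|\partial g/\partial y_f|\le N\|w\|$. The same holds for $y_i$, because the inverse evolution has diagonal block $\cA^\dagger$. Thus \eqref{peak}, \eqref{energy} and \eqref{avg} hold for the original interval, with $G$ reduced by $\|w\|T/2$ for each such endpoint.

A single swing, $\theta=\frac\ell2\tanh y$ with $Z=c=1$, provides a check. Equation \eqref{mode} is then a P\"oschl--Teller problem \cite{LL}, with
\begin{equation}
n(k)=\frac{\cos^2\left(\frac\pi2\sqrt{1-2\ell k}\right)}{\sinh^2\pi k}.
\end{equation}
The sum rules predict $I_0=\pi\ell^2/12$, $I_1=\pi\ell^3/60$ and $I_2=\pi\ell^2/60+\pi\ell^4/224$. At small $\ell$, $g\simeq(\pi\ell k/2)^2/\sinh^2\pi k$ reproduces the terms of order $\ell^2$. At large $\ell$, $g\simeq\pi(\sqrt{2\ell k}-2k)$ on $0<k<\ell/2$ reproduces the leading term of each moment. In that limit the true peak is $\pi\ell/4\simeq0.79\,\ell$, and \eqref{peak} with $k_0=I_1/I_0$ places it between $0.65\,\ell$ and $\ell$.

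So far we have used no equation of motion for the background. The results therefore hold when the produced quanta act back on $\phi_0(t)$ and $a(t)$, provided the background stays homogeneous. Take the example \eqref{axion}, with $k_0=0$ and $K^2\ge3I_2/I_0$, and suppose that the rest of the energy density is non-negative. Then $\rho_A\le3m_p^2H^2$, and \eqref{energy} implies that at every turning point
\begin{equation}
\int^t dt\,a\,\dot\theta^2\le\frac{8K}{\pi}\left[4+\ln\left(\frac38+\frac{9\pi^2m_p^2a^4H^2}{2K^4}\right)\right]. \label{duration}
\end{equation}
Here $K$ is set by the typical frequency and speed of $\theta$, while the left side accumulates from swing to swing. Equation \eqref{duration} thus limits how long coherent oscillations of a given amplitude can last, and every self-consistent homogeneous solution must obey it.

We can now guarantee efficient preheating for a shift symmetric coupling without choosing a potential. Let $\theta=\phi/\Lambda$ and $\gamma=m_p/\Lambda$, with $\phi$ canonical. Assume only that
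\begin{equation}
V\ge0,\qquad V_{\phi\phi}\le m^2
\end{equation}
along the trajectory, as in natural inflation and monodromy models. Define the end of inflation as the time when $aH$ is largest, and set $a=1$ and $H=H_e$ there. We evaluate our bounds on the background without back-reaction, at any later turning point, where $H=xH_e$.

Differentiating the Klein--Gordon equation gives $f''=-a^2(V_{\phi\phi}+2\dot H-2H^2)f$. An integration by parts in \eqref{axion} then yields\footnote{A switch-on $f\to\chi f$ adds the term $\int dy\,\chi'^2f^2$ to $\int dy\,f'^2$. It vanishes as the switch-on is spread over the remote inflationary past.}
\begin{equation}
\Sigma=\frac{I_2}{2\pi^2}=\frac{1}{32\pi\Lambda^2}\int dt\,a^3\dot\phi_0^2\left[V_{\phi\phi}+2\dot H-2H^2+\frac{5\dot\phi_0^2}{4\Lambda^2}\right]. \label{SV}
\end{equation}
Since $V\ge0$, we have $\dot\phi_0^2=-2m_p^2\dot H\le6m_p^2H^2$. Together with $aH\le H_e$, this gives $f^2\le6\gamma^2H_e^2$ and $a\le1/x$ throughout, and $a\ge(H_e/H)^{1/3}$ after inflation. Therefore
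\begin{equation}
I_0=\frac{\pi\gamma^2}{2}\int a\,|dH|\ge\frac{3\pi}{4}\gamma^2H_e\left(1-x^{2/3}\right),\qquad
\frac{3I_2}{I_0}\le K^2\equiv\frac{3m^2}{4x^2}+\frac{45}{8}\gamma^2H_e^2 .
\end{equation}
Inserting these in \eqref{energy},
\begin{equation}
\frac{\rho_A}{3m_p^2H^2}\ge\frac{x^2K^4}{6\pi^2m_p^2H_e^2}\left[\frac43\exp(G_*-4)-\frac12\right],\qquad
G_*=\frac{3\pi}{8}\left(1-x^{2/3}\right)\frac{\gamma^2H_e}{K}. \label{crit}
\end{equation}
If the right side exceeds one, the gauge field must have disturbed the inflaton background by that turning point. At large $\gamma$ the exponent is $G_*\simeq0.50\,(1-x^{2/3})\gamma$, whatever the shape of $V$.

For instance, $m=2H_e=6\times10^{-6}m_p$, $x=1/8$ and $\gamma=50$ give $G_*\simeq18.5$, and the right side is about $1.3$. Here $K\simeq0.02\,\Lambda$, and $|\dot\phi_0|<0.02\,\Lambda^2$ after inflation. So efficient preheating does not require a background beyond the cutoff, which was the route suggested in Ref.~\cite{OSSW}. Because it covers all potentials at once, \eqref{crit} is conservative: simulations of the quadratic potential find efficient preheating already at $\gamma$ of order ten \cite{Adshead}. For a given model one obtains a stronger bound by evaluating the three integrals \eqref{axion}.

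\section{Massive Scalars and Self-Resonance of the Goldstone}

We now restore $\alpha_3$ and $\alpha_4$ for a single scalar, and treat $\pi$ alongside it. In this section we take the decoupling limit, with $a=1$ and smooth periodic coefficients. In its own sound time each field obeys $v''+(k^2+U)v=0$, where
\begin{align}
v&=z\sigma, & z^2&=\alpha_1/c_\sigma, & U&=(\alpha_3-\dot\alpha_4)/\alpha_1-z''/z,\\
v&=z\pi, & z^2&=-2m_p^2\dot H/c_\pi, & U&=-z''/z .
\end{align}
The sound speed $c_\pi$ includes the effect of the operator $M_2^4(\delta g^{00})^2$. For the Goldstone we let $z$ change sign at each turning point, and we assume that $U$ is smooth there. This holds for any smooth $P(X,\phi)$ Lagrangian with positive kinetic and gradient terms, since then $v=(P_X/c_\pi)^{1/2}\delta\phi$.

Let $Y$ be the period, $\langle\cdot\rangle$ the average over it, and $\mu_k\ge0$ the Floquet growth rate per unit $y$. Then
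\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\,\mu_k=\frac{\langle U^2\rangle}{32\pi}-\frac{1}{6\pi}\overline{\rm Tr}\left(\partial_y^2+U\right)_+^{3/2}
\le\frac{\langle U^2\rangle-\langle U\rangle_+^2}{32\pi}. \label{floq}
\end{equation}
Here $\overline{\rm Tr}$ is the trace per unit length and the subscript $+$ denotes the positive part.

The equality is the periodic form of the Zakharov--Faddeev identity. It follows from standard properties of the quasi-momentum $p(k)$ \cite{MO,MW}.\footnote{Spectral theory was applied to preheating in Ref.~\cite{Bassett}. The middle expression in \eqref{floq} is the deficit in the periodic Lieb--Thirring inequality studied in Ref.~\cite{FGL}.} This function is analytic in the first quadrant and continuous up to its boundary. On the real axis ${\rm Im}\,p=\mu_k$. On the imaginary axis ${\rm Re}\,p(i\kappa)/\pi$ is the number of states per unit length of $-\partial_y^2-U$ below $-\kappa^2$. On the arcs $|k|=(n+\frac12)\pi/Y$ one has, uniformly,
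\begin{equation}
p=k+\frac{\langle U\rangle}{2k}-\frac{\langle U^2\rangle}{8k^3}+O(k^{-4}).
\end{equation}
Integrating $k^2p$ around the quadrant and taking the imaginary part gives
\begin{equation}
\int_0^\infty dk\,k^2\mu_k+\int_0^\infty d\kappa\,\kappa^2\,{\rm Re}\,p(i\kappa)=\frac{\pi}{16}\langle U^2\rangle .
\end{equation}
The second integral is $\frac\pi3\overline{\rm Tr}(\partial_y^2+U)_+^{3/2}$, which proves the equality. For the inequality, evaluate the trace in plane waves at each Bloch momentum. The function $\xi\mapsto\xi_+^{3/2}$ is convex, so Jensen's inequality applied to each diagonal element gives
\begin{equation}
\overline{\rm Tr}\left(\partial_y^2+U\right)_+^{3/2}\ge\int\frac{dl}{2\pi}\left(\langle U\rangle-l^2\right)_+^{3/2}=\frac{3}{16}\langle U\rangle_+^2 .
\end{equation}

When $\langle U\rangle\ge0$, the total growth rate is therefore limited by the variance of $U$, however non-linear the origin of the coefficients. The constant is optimal. For $U=\varepsilon\cos\Omega y$ with $\varepsilon\to0$, the first band has $\mu_k^2\simeq(\varepsilon/2\Omega)^2-(k-\Omega/2)^2$, and both sides of \eqref{floq} approach $\varepsilon^2/64\pi$. When $U\le0$ the trace vanishes and the rate is exactly local. For example, the shift symmetric coupling $\alpha_3=-2\dot\phi_0^2/\Lambda^2$ of Ref.~\cite{ATW}, with no bare mass, has total rate $\langle\dot\phi_0^4\rangle/(8\pi\Lambda^4)$.

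For the Goldstone we can also decide when the rate is zero. Suppose the theory and the oscillation are symmetric under $\phi\to-\phi$, and let $Y$ be the interval between turning points. Then \emph{self-resonance is absent if and only if}
\begin{equation}
\dot H/c_\pi\propto{\rm sn}^2\left(\kappa(y-y_0)\,|\,s\right) \label{sn}
\end{equation}
\emph{for some $\kappa$, $y_0$ and elliptic parameter $0\le s<1$.}

To see this, note that $v=z$ solves the mode equation at $k=0$. It is antiperiodic and has one zero per period, so $k^2=0$ is an edge of the first gap \cite{MW}. If $\mu_k=0$ for all real $k$, it must be the upper edge, and all higher gaps must be closed. Borg's theorem states that a periodic potential with no open gap is constant. Hochstadt's theorem states that one with a single open gap has the Lam\'e form $U={\rm const}-2s\kappa^2{\rm sn}^2(\kappa(y-y_0)|s)$ \cite{BH}. The band edge solutions of the Lam\'e potential are ${\rm dn}$, ${\rm cn}$ and ${\rm sn}$, in increasing order of $k^2$. Hence $z\propto{\rm sn}$, with $s=0$ for constant $U$. Conversely, $z\propto{\rm sn}$ gives
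\begin{equation}
U=\kappa^2\left(1+s-2s\,{\rm sn}^2\right), \label{lame}
\end{equation}
whose only gap lies at $k^2<0$. This proves the claim.

For a canonical inflaton, $z=\dot\phi_0$ and $U=V_{\phi\phi}$. Energy conservation turns \eqref{lame} into a linear relation between $V_{\phi\phi}$ and $V$ with non-negative slope. So every even potential self-resonates unless, over the range traversed and up to a constant, it is quadratic or a hyperbolic cosine.

Lam\'e equations are familiar in preheating \cite{Lame}, and this one shows that violating adiabaticity is not sufficient for resonance. The function \eqref{lame} is positive, and at ${\rm cn}^2=1-s$ the ratio $|U'|/U^{3/2}$ grows like $(1-s)^{-1/2}$ as $s\to1$. Yet a canonical scalar with $\alpha_3=U$ has no exponentially growing mode.

\section{Remarks and Conclusions}

We have shown that the coefficients of the EFT of (p)reheating control its efficiency through elementary integrals. For fields whose masslessness is protected, \eqref{Sigma} gives the total gain exactly in terms of the Goldstone couplings. Equations \eqref{peak} and \eqref{energy} turn this into guaranteed exponential production, and \eqref{duration} and \eqref{crit} apply it to back-reaction and to shift symmetric inflatons. For massive scalars and the Goldstone we found the bound \eqref{floq} and the classification \eqref{sn}. The underlying trace identities are classical, and their use for cosmological particle production appears in Ref.~\cite{AS}. To our knowledge, the exact results for helical and mixed fields at turning points, and the bounds on preheating drawn here, are new.

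The results have definite limits. They concern the quadratic action on a homogeneous background, so they include back-reaction on that background but omit rescattering, charged matter and thermalization. The sum rules describe the physical theory only when the gain is concentrated below the cutoff. Equation \eqref{floq} neglects the expansion, and its inequality is far from saturated in broad resonance with $U\ge0$. Finally, we have not treated mixing between fields with different sound speeds. Whether any part of \eqref{Sigma} survives the fragmentation of the inflaton remains open.

\end{document}
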